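\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\KK}{\mathbb K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSU}{\mathrm{PSU}}

\begin{document}

\title{Generalized quadrangles with a flag-transitive and point-primitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS$ be a finite thick generalized quadrangle, and let $G\le\Aut(\cS)$ be transitive on flags and primitive on points. No primitivity is assumed on lines. We show that, with finitely many exceptions, $\cS$ is classical and the socle of $G$ is $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$. Hence Kantor's conjecture on flag-transitive generalized quadrangles has at most finitely many counterexamples whose automorphism group is primitive on points or on lines.

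\medskip
\noindent Keywords: Generalized quadrangle; flag-transitive; point-primitive; Kantor's conjecture.
\end{abstract}

\section{Introduction}

Generalized polygons originate in the work of Tits \cite{Tits}, and they are the natural geometries of the groups of Lie type of rank $2$. This paper concerns the quadrangles. A finite \emph{generalized quadrangle} of order $(s,t)$ is an incidence structure $\cS=(\cP,\mathcal L,\mathcal I)$ in which every line has $s+1$ points, every point is on $t+1$ lines, two points share at most one line, and a point off a line $\ell$ is collinear with exactly one point of $\ell$. It is \emph{thick} if $s,t\ge2$. A \emph{flag} is an incident point--line pair.

The \emph{classical} generalized quadrangles are $W(3,q)$, $H(3,q^2)$, $H(4,q^2)$ and their duals. They are associated with the groups $\PSp_4(q)$, $\PSU_4(q)$ and $\PSU_5(q)$, which are transitive on flags and primitive on points and on lines. Up to duality, just two other flag-transitive examples are known. They have orders $(3,5)$ and $(15,17)$, and each admits a flag-transitive affine group that is primitive on points and imprimitive on lines.

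Kantor \cite{Kantor} conjectured that there are no further flag-transitive examples. This is known under stronger transitivity assumptions, by work of Buekenhout and Van Maldeghem \cite{BVM} and of Bamberg, Li and Swartz \cite{BLS1,BLS2}. Another approach uses primitivity. Bamberg et al.\ \cite{BGMRS} proved that a group that is primitive on both points and lines is almost simple. Several socles of small rank were then settled \cite{FL,ABG,Aru}, among them $\PSp_4(q)$ by Ou and Lu \cite{OL}. Very recently, Burness, Feng and Lu \cite{BFL} proved Kantor's conjecture for groups that are primitive on both points and lines.

Line-primitivity excludes the two non-classical examples, whereas every known flag-transitive quadrangle is point-primitive up to duality. The classification of flag-transitive, point-primitive quadrangles is left open in \cite{BFL}, where it is noted that new techniques are needed. The affine case was solved in \cite{BGPP}, alternating socles were treated in \cite{BGMRS}, and the other O'Nan--Scott types were restricted in \cite{BPP}. For a classical socle, it is shown in \cite{BFL} that the dimension is at most $80$, and maximal parabolic point stabilizers are dealt with.

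In this paper, we solve the problem up to finitely many exceptions. The main difficulty is that a line stabilizer can no longer be taken from a list of maximal subgroups. In a group of Lie type over $\mathbb F_q$ it might meet a maximal torus in an arbitrary subgroup, so its order need not be given by any formula in $q$. We show that $s$ and $t$ are nevertheless polynomials in a fixed root of $q$ (Lemmas \ref{lem:arbitrary} and \ref{lem:poly}). An integrality argument (Lemma \ref{lem:monic}) then handles all Lie types and all point stabilizers at once. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\cS$ be a finite thick generalized quadrangle with more than $c$ points, and let $G\le\Aut(\cS)$ be flag-transitive and point-primitive. Then $\cS$ is classical, and $\Soc(G)$ is the associated group $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$.
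\end{theorem}

By duality, all but finitely many counterexamples to Kantor's conjecture must therefore have an automorphism group that is imprimitive on both points and lines. That case remains open. The proof gives no value for $c$, so it does not replace the results of \cite{BFL,OL}, which have no exceptions. It uses the classification of finite simple groups and the theorems of Larsen and Pink \cite{LP}, but no computer calculations. The reduction to bounded rank follows the fixed point method of \cite{BPP,BFL}. For earlier uses of ultrafilters with groups of bounded rank, see \cite{LMT,BGT}.

Section \ref{sec:background} recalls the facts on quadrangles and permutation groups that we use. Section \ref{sec:subgroups} studies the orders of subgroups and centralizers in groups of Lie type of bounded rank. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Background on quadrangles and primitive groups}\label{sec:background}

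Throughout, $\cS$ is a finite thick generalized quadrangle of order $(s,t)$ with point set $\cP$. We write $z_p$ and $z_{p'}$ for the $p$-part and the $p'$-part of a positive integer $z$.

\subsection{Parameters and automorphisms}

\begin{lemma}[{\cite[1.2.1--1.2.3]{PT}}]\label{lem:param}
The following hold:
\begin{enumerate}
\item[(1)] $|\cP|=(s+1)(st+1)$, and each point is collinear with $s(t+1)$ other points and non-collinear with $s^2t$ points;
\item[(2)] $s+t$ divides $st(s+1)(t+1)$;
\item[(3)] $s\le t^2$ and $t\le s^2$.
\end{enumerate}
\end{lemma}

If $G$ is flag-transitive and $(\alpha,\ell)$ is a flag, then
\begin{equation}\label{eq:index}
s+1=|G_\ell:G_{\alpha,\ell}|,\qquad t+1=|G_\alpha:G_{\alpha,\ell}|,
\end{equation}
and hence
\begin{equation}\label{eq:large}
|\cP|\le(t^2+1)(t^3+1)<(t+1)^5\le|G_\alpha|^5 .
\end{equation}

\begin{lemma}[{\cite[Theorem 1.3]{BPP}}]\label{lem:fix}
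If $|\cP|>27$, then every nontrivial automorphism of $\cS$ fixes fewer than $|\cP|^{4/5}$ points.
\end{lemma}

\begin{lemma}[{\cite{BGPP}}]\label{lem:affine}
If $\cS$ has a point-primitive, line-transitive automorphism group with an abelian normal subgroup that is regular on points, then $(s,t)=(3,5)$ or $(15,17)$.
\end{lemma}

\subsection{Primitive permutation groups}

If a group $T$ is transitive on $\Delta$ and $\delta\in\Delta$, then an element $x\in T$ fixes exactly
\begin{equation}\label{eq:fpr}
|\Delta|\cdot|x^T\cap T_\delta|/|x^T|
\end{equation}
points. We use the O'Nan--Scott Theorem in the following form.

\begin{lemma}[{\cite{LPS}, \cite[Theorem 4.7B]{DM}}]\label{lem:ons}
Let $G$ be a finite primitive group on $\Omega$ with socle $N$, and let $\alpha\in\Omega$. Then either $N$ is abelian and regular, or $N=T^k$ with $T$ nonabelian simple and one of the following holds.
\begin{enumerate}
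\item[(1)] $N$ is regular (twisted wreath type). Here $G_\alpha$ permutes the $k$ factors faithfully and has no nontrivial soluble normal subgroup.
\item[(2)] $\Omega=\Delta^r$ with $r\ge1$, $G\le H\wr S_r$ and $N=\Soc(H)^r$, where $H$ is the primitive group induced on a coordinate by its stabilizer in $G$. For $\delta\in\Delta$ we have $\Soc(H)_\delta\ne1$, and either $H$ is almost simple or $H$ is of diagonal type.
\end{enumerate}
In diagonal type, $\Soc(H)=T^h$ with $h\ge2$, the set $\Delta$ consists of the cosets of the diagonal subgroup, and $\Inn(T)\le H_\delta\le\Aut(T)\times S_h$. The image of $H_\delta$ in $S_h$ is primitive if $h>2$.
\end{lemma}

\begin{lemma}[{\cite{Maroti}}]\label{lem:maroti}
A primitive group of degree $d$ that does not contain $A_d$ has order less than $50\,d^{\sqrt d}$.
\end{lemma}

We also use the standard facts that a nonabelian finite simple group $T$ satisfies $|\Aut(T)|\le|T|^2$, and that $\Out(T)$ is soluble of order $O(\log|T|)$.

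\subsection{Sequences}\label{sec:seq}

The theorem is proved by studying a sequence of counterexamples. Fix a nonprincipal ultrafilter on $\mathbb N$. From now on, all objects depend on an index in $\mathbb N$, which is omitted from the notation. An assertion is meant to hold for a set of indices in the ultrafilter. Limits, the word \emph{bounded}, and the symbols $O$ and $o$ are understood in the same way.

Thus every sequence of positive numbers has a limit in $[0,\infty]$, and one of any finite list of exhaustive cases holds. A sequence taking finitely many values is constant, and we call it \emph{fixed}.

\section{Subgroups and centralizers in groups of bounded rank}\label{sec:subgroups}

Let $\bL$ be a simple adjoint algebraic group of fixed type over $\overline{\mathbb F}_p$, where $p$ may vary. A Steinberg endomorphism $\tau$ has \emph{level} $q_\tau$ if some power $\tau^j$ is a Frobenius map for the field of order $q_\tau^j$. The number $q_\tau^2$ is a power of $p$.

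Let $\sigma$ be a Steinberg endomorphism of $\bL$ in standard form, of level $q\to\infty$. Let $T=(\bL^\sigma)'$ be the corresponding simple group. For a fixed $k$, put $\bG=\bL^k$ and $N=T^k$, and let endomorphisms of $\bL$ act on each factor of $\bG$. The index $|\bG^\sigma:N|$ is bounded. The adjoint representation embeds $\bG$ in $\GL(V)$, where $n=\dim V$ is fixed, and embeds $N$ in $\GL_n(Q)$ with $Q=q^6$.

A closed subgroup has \emph{bounded complexity} if it is defined by polynomials of bounded degree in the matrix entries. Parabolic subgroups and centralizers of arbitrary subsets have this property. It is preserved by conjugation and by intersecting two subgroups. By B\'ezout's theorem, such a subgroup $\bK$ has boundedly many components.

Let $\nu(\bK)$ denote the dimension of a maximal connected unipotent subgroup of $\bK$. If $\bK$ is $\tau$-stable, then
\begin{equation}\label{eq:order}
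|(\bK^\circ)^\tau|=q_\tau^{\nu(\bK)}\prod_j\bigl(q_\tau^{d_j}-\varepsilon_j\bigr),\qquad \nu(\bK)+\sum_jd_j=\dim\bK,
\end{equation}
where the $d_j$ are positive integers and the $\varepsilon_j$ are roots of unity of bounded order. This is the usual order formula \cite[Section 1.6]{GM} for the reductive quotient, multiplied by the contribution of the unipotent radical. The product over $j$ is an integer prime to $p$.

\subsection{Orders as polynomials}

Call an algebraic number \emph{small} if its degree is bounded and its absolute logarithmic height is $o(\log q)$. The small numbers form a field $\KK$. A positive integer is small if and only if it is $q^{o(1)}$. All conjugates of a nonzero small number have absolute value $q^{o(1)}$, and some small positive integer multiple of it is an algebraic integer.

Put $y=q^{1/w}$, where $w$ is a fixed positive integer. We replace $w$ by a multiple whenever necessary, which happens finitely often. Every conjugate of $y$ has the form $\omega y$ with $\omega^{2w}=1$. So if $f$ is a nonzero polynomial of degree $d$ over $\KK$, then every conjugate of $f(y)$ has absolute value $y^{d+o(1)}$. In particular, $y$ is transcendental over $\KK$, and we regard the elements of $\KK(y)$ as rational functions.

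Let $\cC$ be the multiplicative group of nonzero elements of $\KK(y)$ whose zeros and poles are $0$ or roots of unity. It contains $\KK^\times$. If $z\in\cC$, then $\log|z|/\log q$ tends to a rational number. We shall use two sources of elements of $\cC$.
\begin{enumerate}
\item[(C1)] If $z$ is a power of $p$ and $\log z/\log q$ tends to a rational number $r$, then $z/q^r$ is small, so $z\in\cC$.
\item[(C2)] Suppose that $\bK$ is $\tau$-stable of bounded complexity, that $q_\tau$ is a fixed rational power of $q$, and that $J$ has bounded index in $\bK^\tau$. Then $|J|$, $|J|_p$ and $|J|_{p'}$ lie in $\cC$, by \eqref{eq:order}.
\end{enumerate}

\begin{lemma}\label{lem:integer}
The following hold:
\begin{enumerate}
\item[(1)] If $f\in\KK(y)$ is a rational integer, then $f\in\KK[y]$.
\item[(2)] Let $s,t$ be positive integers with $s\le t^2$. If $t$ and $(s+1)(st+1)$ lie in $\KK[y]$, then $s\in\KK[y]$.
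\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring of algebraic numbers of bounded degree that become algebraic integers on multiplication by a small positive integer. It contains $\KK[y]$ and all rational integers. If all conjugates of $z\in\Lambda$ have absolute value at most $q^{o(1)}$, then $z$ is small.

(1) Write $f=f_1+f_2$, where $f_1\in\KK[y]$ and $f_2$ is zero or has negative degree. Then $f_2\in\Lambda$, and its conjugates tend to $0$. Hence $f_2\in\KK$, so $f_2=0$.

(2) We may assume that $t$ is nonconstant, since otherwise $s$ is small. Division by $t$ in $\KK[y]$ gives
\[
s+t(s^2+s)=(s+1)(st+1)-1=Q_1t+R_1,\qquad \deg R_1<\deg t.
\]
Thus $s=R_1+ts_1$, where $s_1=Q_1-s^2-s\in\Lambda$. It follows that $s_1\equiv Q_1-R_1^2-R_1\pmod{t\Lambda}$. A second division gives $s_1=R_2+ts_2$, with $R_2\in\KK[y]$, $\deg R_2<\deg t$ and $s_2\in\Lambda$. Now $s_2=(s-R_1-tR_2)/t^2$. Since $s$ and $t$ are rational and $s\le t^2$, the conjugates of $s_2$ are bounded. Hence $s_2\in\KK$, and so $s\in\KK[y]$.
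\end{proof}

\subsection{Maximal subgroups}

We need the following consequence of \cite[Theorem 0.5]{LP}. There is a number $d$, depending only on the type of $\bL$, such that every finite subgroup $J$ of $\bL$ satisfies one of two conditions: either $J$ lies in a proper closed subgroup defined by polynomials of degree at most $d$, or $(\bL^\tau)'\le J\le\bL^\tau$ for some Steinberg endomorphism $\tau$. The next lemma is close to the definability results in \cite{LMT}.

\begin{lemma}\label{lem:maximal}
Let $M$ be a maximal subgroup of an almost simple group with socle $T$, and put $T_0=M\cap T$. Suppose that $T_0\ne T$ and $|T_0|\ge|T|^{1/7}$. Then $T_0=T\cap\bH^\tau$, where $\tau$ is a Steinberg endomorphism with $\tau^m=\sigma$ for a fixed $m$, and $\bH$ is a $\tau$-stable subgroup of $\bL$ of bounded complexity. Moreover, either $m=1$ and $\bH$ is parabolic, or $m=1$ and $\bH^\circ$ is reductive, or $m\ge2$ and $\bH=\bL$.
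\end{lemma}

\begin{proof}
By maximality, $T_0$ is the only proper $M$-invariant subgroup of $T$ that contains $T_0$.

Suppose first that $(\bL^\tau)'\le T_0\le\bL^\tau$. Then $T_0'=(\bL^\tau)'$ is simple and is centralized by $\sigma$. Hence $\sigma=\tau^m$ by \cite[Section 2.5]{GLS}. We have $m\ge2$ because $T_0\ne T$, and $m$ is bounded because $|T_0|\ge|T|^{1/7}$. Since $T_0\le T\cap\bL^\tau\le N_T(T_0')=T_0$, we may take $\bH=\bL$.

Otherwise, let $\bH_1$ be the intersection of all closed subgroups of $\bL$ that contain $T_0$ and are defined by polynomials of degree at most $d$. Then $\bH_1\ne\bL$. Let $\Gamma$ be the group of abstract automorphisms of $\bL$ generated by the inner automorphisms, the standard $p$-power Frobenius map and the graph morphisms. The first two kinds generate a normal subgroup $\Gamma_0$ of index at most $6$, which preserves the degrees of defining equations.

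Every automorphism of $T$ is induced by an element of $C_\Gamma(\sigma)$ \cite[Theorem 2.5.4]{GLS}. Let $\Gamma_M$ be the preimage of $M$ in $C_\Gamma(\sigma)$, so that $\sigma\in\Gamma_M$. The group $\Gamma_M\cap\Gamma_0$ preserves $\bH_1$. Hence $\bH_1$ has at most six images under $\Gamma_M$. Each has bounded complexity, because graph morphisms have bounded degree.

Let $\bH$ be the intersection of these images. It is $\sigma$-stable, and $T\cap\bH$ is $M$-invariant and contains $T_0$. By \eqref{eq:order}, $T\cap\bH\ne T$, so $T_0=T\cap\bH^\sigma$. If $\bH^\circ$ is not reductive, then $R=O_p(T_0)\ne1$ and $T_0=N_T(R)$. By the Borel--Tits Theorem \cite[Section 3.1]{GLS}, $T_0$ is then parabolic, and we replace $\bH$ by the corresponding parabolic subgroup of $\bL$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\tau^m=\sigma$ with $m$ fixed, and let $\bH\le\bG$ be $\tau$-stable of bounded complexity, where $m=1$ or $\bH=\bG$. Put $J=N\cap\bH^\tau$ and $D=J\cap J^g$, where $g\in N$. Then $|D|_p\in\cC$, and $|D\cap Z(C_{\bG}(C))|_{p'}\in\cC$ for every subgroup $C$ of $D$.
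\end{lemma}

\begin{proof}
We claim that $D=N\cap\bK^\tau$ for a $\tau$-stable subgroup $\bK$ of bounded complexity. If $m=1$, take $\bK=\bH\cap\bH^g$. If $\bH=\bG$, then $x\in J$ lies in $J^g$ if and only if $\tau$ fixes $gxg^{-1}$, that is, if and only if $x$ commutes with $z=g^{-1}\tau(g)$. As $\tau(x)=x$, we may take $\bK=C_\bG(\{\tau^j(z):j\in\mathbb Z\})$.

The group $Z(C_\bG(C))$ is $\tau$-stable and is an intersection of two centralizers. Now apply (C2) to $\bK$ and to $\bK\cap Z(C_\bG(C))$.
\end{proof}

\subsection{Arbitrary subgroups}

Let $J$ be any subgroup of $N$. By \cite[Theorem 0.2]{LP}, it has normal subgroups $J_3\le J_2\le J_1$ such that:
\begin{itemize}
\item $|J:J_1|$ is bounded;
\item $J_1/J_2$ is a direct product of simple groups $L_i$ of Lie type in characteristic $p$;
\item $J_2/J_3$ is an abelian $p'$-group, and $J_3$ is a $p$-group.
\end{itemize}
The number and the ranks of the $L_i$ are bounded, because for each prime other than $p$ the sectional rank of a Sylow subgroup of $\GL_n(Q)$ is bounded.

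We call a complement $E$ to $J_3$ in $J_2$ a \emph{toral part} of $J$. The Frattini argument gives $J=J_3N_J(E)$, and $N_J(E)/C_J(E)$ permutes the weights of $E$ on $V$ faithfully. After replacing $J_1$ by $C_{J_1}(J_2/J_3)$, we may therefore assume that
\begin{equation}\label{eq:central}
J_1=J_3\,C_{J_1}(E).
\end{equation}

An abelian $p'$-subgroup $C$ of $N$ is diagonalizable on $V$. Call $C$ \emph{stable} if no quotient of two distinct weights of $C$ has small order. Every abelian $p'$-subgroup has a stable subgroup of small index, namely the intersection of the kernels of those quotients that have small order. If $C$ is stable, then each subgroup of small index in $C$ is stable and has the same weight spaces, and hence the same centralizer.

The order of a toral part can be quite irregular. The next lemma shows that this is the only obstruction to $|J|_{p'}\in\cC$, and that it does not affect the index of the centralizer of a stable subgroup.

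\begin{lemma}\label{lem:arbitrary}
Let $J\le N$ have toral part $E$. The following hold:
\begin{enumerate}
\item[(1)] $|J|_{p'}/|E|\in\cC$;
\item[(2)] if $\widehat C\le J$ is centralized by $C_J(E)$, then $|\widehat C|_{p'}=O(|E|)$;
\item[(3)] if $C\le J$ is stable, then $|J:C_J(C)|\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $|L_i|$ is not small, then the level $q_i$ of $L_i$ is a fixed rational power of $q$. The number $q_i^2-1$ divides a bounded multiple of $|L_i|$, and $|L_i|$ divides $|\GL_n(Q)|$. So $\gcd(q_i^2-1,Q^j-1)$ is not small for some $j\le n$. This greatest common divisor is $z-1$, where $q_i^2$ and $Q^j$ are both powers of $z$. The two exponents are bounded because $z$ is not small, and the claim follows.

(1) By the claim and (C2), each $|L_i|_{p'}$ lies in $\cC$. This gives the assertion.

(2) By \eqref{eq:central}, the image of $\widehat C\cap J_1$ in $J_1/J_2$ is central, and hence trivial. So $|\widehat C|_{p'}\le|J:J_1|\,|E|$.

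(3) Replacing $C$ by $C\cap J_1$ does not change its centralizer. So we may assume that $C\le J_1$, and it suffices to consider $|J_1:C_{J_1}(C)|$. Put $\bar J=J_1/J_3$. By coprime action,
\[
|J_1:C_{J_1}(C)|=|J_3:C_{J_3}(C)|\cdot|\bar J:C_{\bar J}(C)|.
\]

The first factor is the product of the orders of the nontrivial $C$-composition factors of $J_3$. Let $R\subseteq\operatorname{End}(V)$ be the nilpotent ring spanned over $\mathbb F_p$ by the elements $x-1$ with $x\in J_3$. The groups $J_3\cap(1+R^j)$ form a $C$-invariant series whose factors embed in the modules $R^j/R^{j+1}$. Hence each nontrivial composition factor has the order of the field $\mathbb F_p(\lambda(C))$, where $\lambda$ is a quotient of two distinct weights. This is a subfield of the field of order $Q^{n!}$, and its order is not small because $C$ is stable. So its order is a fixed rational power of $q$. There are boundedly many such composition factors, and thus $|J_3:C_{J_3}(C)|\in\cC$.

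By \eqref{eq:central}, $\bar J$ is a central extension of $L=\prod L_i$ by $\bar E=J_2/J_3$. The group $\bar E\cap\bar J'$ is a $p'$-quotient of the Schur multiplier of $L$, so its order is bounded. Let $I$ be the preimage of $C_L(C)$ in $\bar J$. Taking commutators gives a homomorphism $I\to\operatorname{Hom}(C,\bar E\cap\bar J')$ with kernel $C_{\bar J}(C)$. Since $C$ is generated by $n$ elements, $|I:C_{\bar J}(C)|$ is bounded.

It remains to consider $|\bar J:I|=\prod_i|L_i:C_{L_i}(C)|$. If $|L_i|$ is small, then so is the $i$th factor. Otherwise, $C_{L_i}(C)$ has bounded index in the group of fixed points of a centralizer in the adjoint algebraic group of $L_i$. The $i$th factor then lies in $\cC$, by the claim and (C2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose that the theorem is false. Then there is a sequence of pairs $(\cS,G)$ with $|\cP|\to\infty$, such that $G$ is flag-transitive and point-primitive but the conclusion fails. We use the conventions of Section \ref{sec:seq}. Fix a flag $(\alpha,\ell)$ and put $N=\Soc(G)$. By Lemma \ref{lem:affine}, $N$ is nonabelian, so $N=T^k$ as in Lemma \ref{lem:ons}.

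\subsection{Reduction to groups of Lie type of bounded rank}

\begin{lemma}\label{lem:tw}
The group $G$ cannot be of twisted wreath type.
\end{lemma}

\begin{proof}
Suppose that it is. By \eqref{eq:large}, $2^k<|T|^{k/5}<|G_\alpha|\le k!$. Hence $|T|<k^5$, $|\Aut(T)|<k^{10}$ and $k\to\infty$. An element $x\ne1$ of $G_\alpha$ fixes $|C_N(x)|$ points. So, by Lemma \ref{lem:fix}, $x$ centralizes fewer than $4k/5$ of the factors of $N$.

Write $\Soc(G_\alpha)=R_1\times\dots\times R_e$, where the $R_i$ are nonabelian simple. By averaging, there is a factor $T_1$ of $N$ such that more than $e/5$ of the $R_i$ fail to centralize $T_1$. The product of those among them that normalize $T_1$ embeds in $\Aut(T)$, so there are $O(\log k)$ of these.

The product of the $R_i$ that do not normalize $T_1$ acts faithfully on the orbit of $T_1$ under this product. Choosing factors that each at least double the orbit, we find a transitive subproduct with at most $\log_2k$ factors. The product of the remaining factors centralizes this subproduct, so it is semiregular and has order at most $k$. Altogether, $e=O(\log k)$.

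Since $2^k<|G_\alpha|\le e!\prod_i|R_i|^2$, some $R=R_i$ satisfies $k/\log k=O(\log|R|)$. The group $R$ has a faithful primitive action of some degree $d\le k$. By Lemma \ref{lem:maroti}, $R\cong A_d$, and hence $k/\log^2k=O(d)$. Thus $k<\binom d2$, and every subgroup of index at most $k$ in $R$ is $A_d$ or a natural $A_{d-1}$ \cite[Theorem 5.2A]{DM}. These subgroups are simple of order greater than $k^{10}$, so they centralize every factor of $N$ that they normalize. Therefore a $3$-cycle in $R$ centralizes all but at most $3k/d=o(k)$ factors, a contradiction.
\end{proof}

We are now in case (2) of Lemma \ref{lem:ons}, with $\cP=\Delta^r$, and we may take $\alpha=(\delta,\dots,\delta)$. If $x\in\Soc(H)$ is nontrivial and fixes $f$ points of $\Delta$, then $(x,1,\dots,1)$ fixes $f|\Delta|^{r-1}$ points of $\cS$. As in \cite{BPP}, Lemma \ref{lem:fix} gives
\begin{equation}\label{eq:fixdelta}
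f<|\Delta|^{1-r/5}\le|\Delta|^{4/5}.
\end{equation}
Taking $x\in\Soc(H)_\delta$ shows that $r\le4$. Since $|G_\alpha|\le r!\,|H_\delta|^r$, it follows from \eqref{eq:large} that
\begin{equation}\label{eq:largedelta}
|\Delta|<(3|H_\delta|)^5.
\end{equation}

\begin{lemma}\label{lem:diag}
If $H$ is of diagonal type, then $k$ is bounded and $T$ is a group of Lie type of bounded rank.
\end{lemma}

\begin{proof}
Here $k=rh$ and $|\Delta|=|T|^{h-1}$. Suppose that $h\to\infty$. By \eqref{eq:largedelta}, the image of $H_\delta$ in $S_h$ has order at least $|T|^{(h-1)/5-2}/3>2^h$. So it contains $A_h$, by Lemma \ref{lem:maroti}.

The group $G_\alpha\cap H^r$ has index at most $24$ in $G_\alpha$. As $\Out(T)$ is soluble, the last term of its derived series is $\Inn(T)^r\times B$, where $B$ is a subdirect subgroup of $A_h^r$. Such a subgroup is a product of full diagonal subgroups. Hence $B$ contains a nontrivial element whose components are $3$-cycles or trivial. This element fixes at least $|T|^{r(h-3)}$ points, contrary to Lemma \ref{lem:fix}.

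Thus $k$ is bounded and $|T|\to\infty$. If $T$ is alternating, or classical of unbounded dimension, then a $3$-cycle or a long root element $x$ has $|C_T(x)|=|T|^{1-o(1)}$. The element $(x,\dots,x)\in T^h$ fixes at least $|C_T(x)|^{h-1}$ points of $\Delta$, contrary to \eqref{eq:fixdelta}.
\end{proof}

\begin{lemma}\label{lem:as}
If $H$ is almost simple, then $|T_\delta|\ge|T|^{1/7}$ and $T$ is a group of Lie type of bounded rank.
\end{lemma}

\begin{proof}
Here $k=r$ and $|T|\to\infty$. By \eqref{eq:largedelta}, $|T|<|T_\delta|^6(3|\Out(T)|)^5$, which gives the first assertion. By \eqref{eq:fpr} and \eqref{eq:fixdelta},
\begin{equation}\label{eq:class}
|\Delta|<|x^T|^5\qquad\text{for all }1\ne x\in T_\delta.
\end{equation}

\smallskip
\textbf{Case 1: $T=A_d$ with $d\to\infty$.} By Lemma \ref{lem:maroti}, $H_\delta$ is not primitive on the $d$ letters. So it is the stabilizer of a subset or of a partition into blocks of equal size. It contains a double transposition $x$, and \eqref{eq:class} gives $|\Delta|<d^{20}$. The number of partitions of a given shape grows at least exponentially with $d$. Hence $\Delta$ is the set of $j$-subsets for some $j\le20$. But then $x$ fixes at least $\binom{d-4}{j}=(1-o(1))|\Delta|$ points, contrary to \eqref{eq:fixdelta}.

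\smallskip
\textbf{Case 2: $T$ is classical over $\mathbb F_q$, of dimension $d\to\infty$.} We use Aschbacher's theorem and the description of the geometric subgroups in \cite[Chapter 4]{KL}. By \cite{Liebeck}, a non-geometric maximal subgroup has order $q^{o(d^2)}$. The same is true of the classes $\mathcal C_6$ and $\mathcal C_7$.

Since $|T_\delta|\ge|T|^{1/7}$, the group $H_\delta$ lies in one of $\mathcal C_1,\dots,\mathcal C_5$ or in $\mathcal C_8$. For the same reason, in $\mathcal C_2$, $\mathcal C_3$, $\mathcal C_4$ and $\mathcal C_5$ respectively, the number of summands, the degree of the extension field, the dimension of the smaller tensor factor and the degree over the subfield are bounded.

In each case $T_\delta$ contains a classical group of unbounded dimension, and a long root element $x$ of that group has a fixed space of bounded codimension on the natural module of $T$. Thus $|x^T|\le q^{O(d)}$, and \eqref{eq:class} gives $|\Delta|\le q^{O(d)}$. Comparing indices leaves two possibilities.
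\begin{itemize}
\item $H_\delta$ stabilizes a subspace, or a pair of subspaces, of bounded dimension or codimension. Then $T_\delta$ contains the natural classical subgroup on a subspace of bounded codimension.
\item $q$ is even, $T=\mathrm{Sp}_d(q)$ and $T_\delta=\mathrm O^\pm_d(q)$. Then $T_\delta$ contains at least $q^{d-1}/2$ of the $q^d-1$ transvections.
\end{itemize}
In both cases $T_\delta$ contains a proportion $q^{-O(1)}$ of a class of long root elements of $T$. Since $|\Delta|\ge q^{d/2}$, formula \eqref{eq:fpr} contradicts \eqref{eq:fixdelta}.
\end{proof}

\subsection{The parameters $s$ and $t$}

By Lemmas \ref{lem:diag} and \ref{lem:as}, the group $N=T^k$ is as in Section \ref{sec:subgroups}, and we use the notation introduced there. The index $|G:N|\le k!\,|\Out(T)|^k$ is small. Moreover,
\[
N_\alpha=N\cap\bH^\tau,\qquad\tau^m=\sigma,
\]
where $\bH\le\bG$ satisfies the hypotheses of Lemma \ref{lem:two}. Indeed, if $H$ is almost simple, we take the $r$th direct power of the subgroup in Lemma \ref{lem:maximal}. If $H$ is of diagonal type, we take $\tau=\sigma$ and a product of $r$ diagonal copies of $\bL$. Either $\bH^\circ$ is reductive, or $m=1$ and $\bH$ is a proper parabolic subgroup. In both cases $|N_\alpha|$ and $|G_\alpha|$ lie in $\cC$, by (C2).

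\begin{lemma}\label{lem:points}
We have $|\cP|=\Pi/n_0$, where $\Pi\in\cC$ is a nonconstant monic polynomial in $y$ and $n_0$ is a bounded positive integer. Moreover:
\begin{enumerate}
\item[(1)] If $\bH^\circ$ is reductive, then $p$ divides $|\cP|$, and $\Pi$ vanishes at $0$ to order at least $\frac13\deg\Pi$.
\item[(2)] If $\bH$ is parabolic, then $s(t+1)$ and $s^2t$ are polynomials in $y$ with nonnegative integer coefficients. The polynomial $|\cP|$ takes the value $1$ at $0$ and the value $|W:W_0|^k$ at $1$. Here $W$ is the Weyl group of the $BN$-pair of $T$, and $W_0$ is its parabolic subgroup corresponding to $T_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi=|\bG^\sigma:(\bH^\circ)^\tau|$. By \eqref{eq:order} and Lemma \ref{lem:integer}(1), it is a monic polynomial in $\cC$. Since $N$ is transitive on points, $|\cP|=|N\bH^\tau:\bH^\tau|$. So we may take
\[
n_0=|\bG^\sigma:N\bH^\tau|\cdot|\bH^\tau:(\bH^\circ)^\tau|.
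\]

(1) By \eqref{eq:order}, $\Pi$ vanishes at $0$ to order $a=w(\nu(\bG)-\nu(\bH)/m)$, its $p$-part is $y^a$, and its degree is $w(\dim\bG-\dim\bH/m)$. A reductive group has dimension $2\nu+\rk$. Therefore
\[
(3a-\deg\Pi)/w=\nu(\bG)-\rk\bG-(\nu(\bH)-\rk\bH)/m.
\]
Choose maximal connected unipotent subgroups $\mathbf U_1\le\mathbf U$ of $\bH$ and $\bG$. Over an algebraically closed field, the derived subgroup of such a group is the product of the root subgroups for the non-simple positive roots (see \cite[Lemma 7]{Howlett}). Hence
\[
\nu(\bH)-\rk\bH\le\dim\mathbf U_1'\le\dim\mathbf U'=\nu(\bG)-\rk\bG,
\]
and so $3a\ge\deg\Pi>0$. As $n_0$ is bounded, $p$ divides $|\cP|$.

(2) The points fall into $|W:W_0|^k$ Bruhat cells. One cell is $\{\alpha\}$, and the size of each of the others is a positive power of $y$. Every $N_\alpha$-invariant set of points is a union of cells. Now apply Lemma \ref{lem:param}(1).
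\end{proof}

\begin{lemma}\label{lem:poly}
The parameters $s$ and $t$ lie in $\KK[y]$.
\end{lemma}

\begin{proof}
Put $F=N_\alpha\cap N_\ell$. Since $|G:N|$ is small, \eqref{eq:index} shows that
\[
s+1\in\KK^\times|N_\ell:F|,\qquad t+1\in\KK^\times|N_\alpha:F|.
\]
Let $E$ be a toral part of $F$, and let $C$ be a stable subgroup of small index in $E$.

\smallskip
\textbf{Case 1: $\alpha$ is the only point of $\ell$ fixed by $C$.} Then $C_{N_\ell}(C)$ fixes $\alpha$, so it equals $C_F(C)$. By Lemma \ref{lem:arbitrary}(3),
\[
|N_\ell:F|=\frac{|N_\ell:C_{N_\ell}(C)|}{|F:C_F(C)|}\in\cC .
\]
Hence $s$ and $t=(|\cP|/(s+1)-1)/s$ lie in $\KK(y)$. They are polynomials by Lemma \ref{lem:integer}(1).

\smallskip
\textbf{Case 2: $C$ fixes a point $\beta\ne\alpha$ of $\ell$.} Put $D=N_\alpha\cap N_\beta$ and $\widehat C=D\cap Z(C_\bG(C))$. Since $D$ fixes the line through $\alpha$ and $\beta$, we have $C\le\widehat C\le D\le F$. The group $C_F(E)$ centralizes $\widehat C$. So Lemma \ref{lem:arbitrary}(2) shows that the integer $|\widehat C|_{p'}/|C|$ is small. By Lemma \ref{lem:two}, $|\widehat C|_{p'}\in\cC$. Therefore $|C|$ and $|E|$ lie in $\cC$, and Lemma \ref{lem:arbitrary}(1) gives $|F|_{p'}\in\cC$.

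Next we show that $|F|_p\in\cC$. Suppose that $\bH^\circ$ is reductive. Then $p$ divides $|\cP|$, and $|\cP|\equiv1\pmod s$, so $p$ does not divide $s$. Hence a Sylow $p$-subgroup of $F$ fixes one of the $s$ points $\gamma\ne\alpha$ of $\ell$. It is then a Sylow subgroup of $N_\alpha\cap N_\gamma\le F$, and Lemma \ref{lem:two} applies.

Suppose instead that $\bH$ is parabolic. Then $s(t+1)$ and $s^2t$ are polynomials in $y$, so $\log t/\log q$ tends to a rational number. Since $(t+1)|F|_p\in\KK^\times|N_\alpha|/|F|_{p'}\subseteq\cC$, so does $\log|F|_p/\log q$. Now (C1) applies.

Thus $t+1\in\cC$. By Lemma \ref{lem:integer}(1), $t$ is a polynomial. By Lemmas \ref{lem:param}(3) and \ref{lem:integer}(2), so is $s$.
\end{proof}

From now on, put
\[
X=s+1,\qquad Y=t+1,\qquad Z=st+1,\qquad u=\deg s,\qquad v=\deg t.
\]
Since $\Pi$ is nonconstant, Lemma \ref{lem:param}(3) gives $1\le u\le2v$ and $1\le v\le2u$.

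\begin{lemma}\label{lem:monic}
The polynomials $X$, $Y$, $Z$ are monic and lie in $\cC$, and their coefficients are real algebraic integers. Moreover, $Z(0)=1$ and $s(0)\,t(0)=0$.
\end{lemma}

\begin{proof}
We have $XZ=\Pi/n_0$. Also $Y$ divides $|G_\alpha|$ in $\KK[y]$, by \eqref{eq:index} and Lemma \ref{lem:integer}(1). So all three polynomials lie in $\cC$. Their coefficients are real, because complex conjugation fixes $y$, $s$ and $t$. Their leading coefficients are positive, because $s,t>0$. Write
\[
X=X_0/n_1,\qquad Y=Y_0/n_2,\qquad Z=Z_0/(n_1n_2)
\]
with $X_0,Y_0,Z_0$ monic. The roots of these polynomials are $0$ or roots of unity. So their coefficients are real algebraic integers, and their constant terms lie in $\{0,1,-1\}$. Comparing leading coefficients in $XZ=\Pi/n_0$, and using $Z=XY-X-Y+2$, we obtain
\begin{equation}\label{eq:key}
n_1^2n_2=n_0,\qquad X_0Y_0-Z_0=n_2X_0+n_1Y_0-2n_1n_2 .
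\end{equation}

We claim that $n_1$ and $n_2$ are algebraic integers. Otherwise one of them has negative value under some non-archimedean valuation of $\overline{\mathbb Q}$. Their values are then different, since $n_0$ is an integer. If $n_1$ has the smaller value, then the coefficient of $y^v$ on the right of the second equation in \eqref{eq:key} has negative value. If $n_2$ has the smaller value, the same is true of the coefficient of $y^u$. Both are impossible, because the left side has integral coefficients.

Next, choose an automorphism $\gamma$ of $\overline{\mathbb Q}$ with $|\gamma(n_1)|\ge1$. It preserves $\KK$, fixes the integer $s+1$, and maps $y$ to $\omega y$ for some root of unity $\omega$. Comparing the leading coefficients of $X$ and $\gamma(X)$ gives $\gamma(n_1)=\omega^un_1$. Hence $n_1\ge1$, and similarly $n_2\ge1$.

Finally, evaluating \eqref{eq:key} at $0$ gives
\[
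1\ge Z_0(0)=\bigl(n_1-X_0(0)\bigr)\bigl(n_2-Y_0(0)\bigr)+n_1n_2\ge n_1n_2\ge1 .
\]
Therefore $n_1=n_2=1$ and $Z(0)=1$, and so $s(0)\,t(0)=0$.
\end{proof}

For $f\in\{X,Y,Z\}$, put $f^*=y^{\deg f}f(1/y)$. The nonzero roots of $f$ are closed under inversion, with multiplicities. So $f^*$ equals $f$ divided by its lowest term, and the coefficient of that term is $\pm1$. In particular, $Z^*=Z$. The polynomial $XY-Z=s+t$ has degree $\max(u,v)$. Reversing coefficients therefore gives
\begin{equation}\label{eq:reverse}
X^*Y^*\equiv Z\pmod{y^{\min(u,v)}}.
\end{equation}

\subsection{The case when $\bH^\circ$ is reductive}

\begin{lemma}\label{lem:reductive}
The group $\bH^\circ$ cannot be reductive.
\end{lemma}

\begin{proof}
Suppose that it is, and let $a$ be the order of vanishing of $X$ at $0$. Since $Z(0)=1$, Lemma \ref{lem:points}(1) gives $3a\ge2u+v$. Thus $s(0)=-1$, so $t(0)=0$ and $Y^*=Y$. As $a\le u$, we also have
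\[
v\le a\le u,\qquad\deg X^*=u-a\le(u-v)/3<v.
\]
Now $Z=2-Y+Xt\equiv2-Y\pmod{y^v}$, and \eqref{eq:reverse} becomes
\[
X^*-1\equiv2\,(Y^{-1}-1)\pmod{y^v}.
\]
The power series $Y^{-1}$ has algebraic integer coefficients. So every coefficient of $X^*-1$ is twice an algebraic integer. The leading coefficient of $X^*$ is $\pm1$, and hence $X^*=1$. It follows that $X=y^u$ and $Y\equiv1\pmod{y^v}$, that is, $s=y^u-1$ and $t=y^v$.

Thus $Z=y^{u+v}-y^v+1$, and $Z^*=Z$ forces $u=v$. So $t=s+1$. By Lemma \ref{lem:param}(2), $2s+1$ divides
\[
16s(s+1)^2(s+2)=2s\,(2s+2)^2(2s+4)\equiv-3\pmod{2s+1}.
\]
This is impossible, since $s\ge2$.
\end{proof}

\subsection{The case when $\bH$ is parabolic}

\begin{lemma}\label{lem:parabolic}
If $\bH$ is parabolic, then $\cS$ is classical and $N$ is the associated group $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:points}(2). Since $X(0)Z(0)=1$, we have $s(0)=0$. The lowest nonzero coefficient of $s^2t$ is positive, and hence so is that of $t$. But $t(0)=Y(0)-1\le0$, so $t(0)=0$. The lowest nonzero coefficient of $s$ equals that of $s(t+1)$, and is therefore positive too.

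Now $X^*=X$ and $Y^*=Y$. By \eqref{eq:reverse}, $y^{\min(u,v)}$ divides $XY-Z=s+t$. The lowest terms of $s$ and $t$ cannot cancel, so this power of $y$ divides both $s$ and $t$. Suppose that $u\le v$. Then $s=y^u$, and
\[
1+y^ut=Z=Z^*=y^{u+v}+Y^*-y^v=y^{u+v}+1+t-y^v .
\]
Hence $(t-y^v)(1-y^u)=0$ and $t=y^v$. If $v\le u$, the symmetric argument gives the same result. Therefore
\[
|\cP|=1+y^u+y^{u+v}+y^{2u+v},\qquad|W:W_0|^k=4.
\]

If $k=2$, then $|\cP|=(1+y^j)^2$ for some $j\ge1$, which has a coefficient equal to $2$. So $k=1$ and $|W:W_0|=4$. An irreducible finite Coxeter group with a parabolic subgroup of index $4$ has type $A_3$ or $B_2$. In type $A_3$ the group $T$ would be $2$-transitive on points, contrary to Lemma \ref{lem:param}(1).

Hence $T$ is $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$, and $\cP$ is the point set of one of the two mutually dual classical quadrangles of $T$. The group $T$ has rank $3$ on this set. In any thick quadrangle we have $s(t+1)<s^2t$. So in both $\cS$ and the classical quadrangle, the points collinear with $\alpha$ form the shorter of the two nontrivial orbits of $T_\alpha$. The two quadrangles thus have the same collinearity graph. They are equal, because the lines are the maximal cliques of this graph.
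\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the sequence of counterexamples chosen at the start of this section. By Lemmas \ref{lem:affine} and \ref{lem:tw}--\ref{lem:as}, the socle $N$ is a bounded direct power of a simple group of Lie type of bounded rank. As shown in Section 4.2, $N_\alpha=N\cap\bH^\tau$, where $\bH^\circ$ is reductive or $\bH$ is parabolic. Lemma \ref{lem:reductive} excludes the first possibility. In the second, Lemma \ref{lem:parabolic} shows that $(\cS,G)$ satisfies the conclusion of the theorem, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aru} V. Arumugam. Large Ree groups acting point and line-primitively on finite generalised quadrangles. arXiv:2610.39690.

\bibitem{ABG} V. Arumugam, J. Bamberg and M. Giudici. Low rank groups of Lie type acting point and line-primitively on finite generalised quadrangles. arXiv:2405.03790.

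\bibitem{BGMRS} J. Bamberg, M. Giudici, J. Morris, G. F. Royle and P. Spiga. Generalised quadrangles with a group of automorphisms acting primitively on points and lines. \emph{J. Combin. Theory Ser. A} 119 (2012), 1479--1499.

\bibitem{BGPP} J. Bamberg, S. P. Glasby, T. Popiel and C. E. Praeger. Generalized quadrangles and transitive pseudo-hyperovals. \emph{J. Combin. Des.} 24 (2016), 151--164.

\bibitem{BLS1} J. Bamberg, C. H. Li and E. Swartz. A classification of finite antiflag-transitive generalized quadrangles. \emph{Trans. Amer. Math. Soc.} 370 (2018), 1551--1601.

\bibitem{BLS2} J. Bamberg, C. H. Li and E. Swartz. A classification of finite locally $2$-transitive generalized quadrangles. \emph{Trans. Amer. Math. Soc.} 374 (2021), 1535--1578.

\bibitem{BPP} J. Bamberg, T. Popiel and C. E. Praeger. Simple groups, product actions, and generalized quadrangles. \emph{Nagoya Math. J.} 234 (2019), 87--126.

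\bibitem{BGT} E. Breuillard, B. Green and T. Tao. Approximate subgroups of linear groups. \emph{Geom. Funct. Anal.} 21 (2011), 774--819.

\bibitem{BVM} F. Buekenhout and H. Van Maldeghem. Finite distance-transitive generalized polygons. \emph{Geom. Dedicata} 52 (1994), 41--51.

\bibitem{BFL} T. C. Burness, T. Feng and J. Lu. Primitive flag-transitive generalized quadrangles. arXiv:2610.38819.

\bibitem{DM} J. D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{FL} T. Feng and J. Lu. On finite generalized quadrangles with $\mathrm{PSL}(2,q)$ as an automorphism group. arXiv:2206.06626.

\bibitem{GM} M. Geck and G. Malle. \emph{The Character Theory of Finite Groups of Lie Type}. Cambridge University Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon. \emph{The Classification of the Finite Simple Groups, Number 3}. American Mathematical Society, 1998.

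\bibitem{Howlett} R. B. Howlett. On the degrees of Steinberg characters of Chevalley groups. \emph{Math. Z.} 135 (1974), 125--135.

\bibitem{Kantor} W. M. Kantor. Automorphism groups of some generalized quadrangles. In \emph{Advances in Finite Geometries and Designs}, 251--256. Oxford University Press, 1991.

\bibitem{KL} P. Kleidman and M. W. Liebeck. \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge University Press, 1990.

\bibitem{LP} M. J. Larsen and R. Pink. Finite subgroups of algebraic groups. \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{Liebeck} M. W. Liebeck. On the orders of maximal subgroups of the finite classical groups. \emph{Proc. London Math. Soc.} 50 (1985), 426--446.

\bibitem{LMT} M. W. Liebeck, D. Macpherson and K. Tent. Primitive permutation groups of bounded orbital diameter. \emph{Proc. London Math. Soc.} 100 (2010), 216--248.

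\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl. On the O'Nan--Scott theorem for finite primitive permutation groups. \emph{J. Austral. Math. Soc. Ser. A} 44 (1988), 389--396.

\bibitem{Maroti} A. Mar\'oti. On the orders of primitive groups. \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{OL} M. Ou and J. Lu. Generalized quadrangles with a point-primitive and line-primitive automorphism group with socle $\PSp_4(q)$. arXiv:2607.20879.

\bibitem{PT} S. E. Payne and J. A. Thas. \emph{Finite Generalized Quadrangles}, second edition. European Mathematical Society, 2009.

\bibitem{Tits} J. Tits. Sur la trialit\'e et certains groupes qui s'en d\'eduisent. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 2 (1959), 13--60.

\end{thebibliography}

\end{document}
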